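\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\1}[1]{{\mathbf 1}{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\s}{{\widehat S}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\TV}{{\mathrm{TV}}}
\newcommand{\capa}{\mathop{\mathrm{cap}}}
\newcommand{\hm}{\mathop{\mathrm{hm}}\nolimits}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\title{The total variation distance between late points\\
and two-dimensional random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

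\begin{document}
\maketitle

\begin{abstract}
Condition simple random walk on the torus $\Z^2_n$ to avoid the origin up to
time $\frac{4\alpha}{\pi}n^2\ln^2n$. Comets, Popov and Vachkovskaia proved
that, in a fixed window, its uncovered set converges to the vacant set of
two-dimensional random interlacements at level~$\alpha$. We compute the
limiting total variation distance between the two models in a window of radius
$n^{\beta+o(1)}$, for all $\beta\in[0,1]$ and all $\alpha>0$. For $\alpha\le1$
the uncovered set is close to the vacant set if and only if $\beta=0$; the
distance is an explicit function of~$\beta$, which takes a different form at
$\alpha=1$. For $\alpha>1$ the two sets are close on the whole torus, although
the local times are close only if $\beta=0$. We also show that the number of
vacant sites has log-normal fluctuations when $\alpha<1$.
\\[.3cm]\textbf{Keywords:} random interlacements, late points, total
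variation, excursion counts, Brownian bridge
\\[.3cm]\textbf{AMS 2020 subject classifications:}
Primary 60K35. Secondary 60G50, 60F17.
\end{abstract}

\section{Introduction}

We first explain the question and its answer without formal definitions.

\subsection{Late points and random interlacements}

Run simple random walk on $\Z^2_n=\Z^2/n\Z^2$ from a uniformly chosen site,
and let $U_n$ be the set of sites that it has not visited by time
$t_\alpha=\frac{4\alpha}{\pi}n^2\ln^2n$. The value $\alpha=1$ corresponds to
the cover time. To describe the neighbourhood of a site of~$U_n$, Comets, Popov
and Vachkovskaia~\cite{CPV} introduced the two-dimensional random
interlacements RI($\alpha$), a Poisson cloud of walks conditioned to avoid the
origin. Writing $\V^\alpha$ for its vacant set, their Theorem~2.6 states that
\begin{equation}\label{CPVthm}
\lim_{n\to\infty}\IP[A\subset U_n\mid 0\in U_n]
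=\IP[A\subset\V^\alpha]=e^{-\pi\alpha\capa(A)}
\end{equation}
for each \emph{fixed} finite set $A\ni0$. They also proved that $\V^\alpha$ is
infinite for $\alpha<1$ and finite for $\alpha>1$. It is infinite for
$\alpha=1$ as well, by the work of Comets and Popov~\cite{CP17} and Collin and
Popov~\cite{CoP24}.

Rodriguez~\cite{R19} obtained the same local limit from Poisson clouds in
finite volume, and related RI($\alpha$) to the pinned free field. On mesoscopic
scales, Dembo, Peres, Rosen and Zeitouni~\cite[Theorem~1.3]{DPRZ} showed that,
for $\alpha<1$ and given $0\in U_n$, the disk of radius $n^\beta$ contains
$n^{2\beta(1-\alpha)+o(1)}$ sites of~$U_n$. Abe and Biskup~\cite{AB} described
the avoided points of the walk in a wired planar domain. Recent work treats
the limit law of the cover time~\cite{DRZ,Zhou} and deviation probabilities
for independent excursions~\cite{CoP26}. We are not aware of an earlier
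comparison of the two laws in~\eqref{CPVthm} on a window of prescribed growing
size.

\subsection{How far the approximation extends}

In dimensions $d\ge3$, the local limit theorem of~\cite{W08} has been
strengthened to couplings on macroscopic sets, at the price of a small change
of level~\cite{CT16}. Here we ask, in two dimensions and with no change of
level, for the largest window on which~\eqref{CPVthm} holds in total variation.
Theorem~\ref{t_main} answers this for every~$\alpha$, and gives the limiting
distance on all larger windows.

The only difference between the two models that can be detected comes from a
one-dimensional process. The fluctuation of the number of excursions at
distance~$n^s$ from the origin, as a function of~$s$, is a Brownian motion for
the interlacements. On the torus the total time is prescribed, and this turns
the Brownian motion into a bridge. Local times reveal the whole process. The
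vacant set reveals all of it for $\alpha<1$, its negative part for $\alpha=1$,
and none of it for $\alpha>1$.

Several of our tools come from earlier work. The decoupling of excursions is a
variant of \cite[Lemma~2.4]{DPRZ}. The branching structure of excursion counts
is standard in the study of cover times, see e.g.~\cite{BK}. The idea that
vacant sites at $\alpha=1$ are produced by downward fluctuations of these
counts is from~\cite{CP17}. To find vacant sites we use Zhai's comparison with
the free field~\cite{Zhai} and results of Biskup and Louidor~\cite{BL16,BL19};
see~\cite{AB} for a related use of the free field.

\medskip
\textbf{Organisation of the paper}: The results are stated in
Section~\ref{s_results}. Section~\ref{s_aux} studies excursions and their
counts, and finds the asymptotic density of one model with respect to the
other. The theorems are proved in Section~\ref{s_proofs}.

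\section{Definitions and results}\label{s_results}

\subsection{Random interlacements: definitions, size of the vacant set}

Put $B(y,r)=\{x\in\Z^2:\|x-y\|\le r\}$ and $B(r)=B(0,r)$, and let $\partial A$
be the internal boundary of~$A$. We write $P_x$ for the law of simple random
walk~$S$ on~$\Z^2$, and $\tau(A)=\inf\{j\ge1:S_j\in A\}$. The potential kernel
satisfies $a(0)=0$ and
\[
a(x)=\tfrac2\pi\ln\|x\|+\gamma'+O(\|x\|^{-2}),\qquad \gamma'>0.
\]
Let $\hm_A$ be the harmonic measure from infinity of a finite set~$A$. Its
capacity is $\capa(A)=\sum_z\hm_A(z)a(z-x)$, for any choice of $x\in A$. In
particular $\capa(B(r))=\frac2\pi\ln r+\gamma'+O(r^{-1})$. These facts can be
found in~\cite{LL}.

The conditioned walk~$\s$ jumps from $x\neq0$ to a neighbour~$y$ with
probability $a(y)/(4a(x))$. It is transient, and $1/a(\s)$ is a martingale as
long as $\s$ is not adjacent to the origin. The process RI($\alpha$) is a
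Poisson process of doubly infinite $\s$-trajectories with labels in
$[0,\pi\alpha]$, see~\cite[Section~2.1]{CPV}. We use the following description.
Given a finite $A\ni0$, list the trajectories that meet~$A$ in the order of
their labels, and follow each from its entrance to~$A$. The result is a
Poisson$(\pi\alpha\capa(A))$ number of i.i.d.\ $\s$-walks. The vacant set
$\V^\alpha$ consists of the sites that no trajectory visits.

The mean of $|\V^\alpha\cap B(r)|$ is of order $r^{2-\alpha}$ for $\alpha<2$
\cite[Theorem~2.5]{CPV}. Our first result describes the typical value and the
fluctuations.

\begin{theo}\label{t_size}
Let $\alpha\in(0,1)$. Then, as $r\to\infty$,
\begin{equation}\label{clt}
\frac{\ln|\V^\alpha\cap B(r)|-2(1-\alpha)\ln r}{2\sqrt{\alpha\ln r}}
\ \Longrightarrow\ \NN(0,1).
\end{equation}
\end{theo}

\subsection{The walk on the torus and its distance to random interlacements}

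Identify $\Z^2_n$ with $(-n/2,n/2]^2\cap\Z^2$. Let $X$ be simple random walk on
$\Z_n^2$ with uniform starting point, let $T(A)$ be its entrance time to~$A$,
and put $t=\lfloor t_\alpha\rfloor$. Thus $U_n=\{x:T(x)>t\}$. Abbreviate
$\IP^\circ=\IP[\,\cdot\mid0\in U_n]$.

The \emph{trace} of a path in a set is the sequence of its successive positions
in that set. The trace of RI($\alpha$) is obtained by concatenating the traces
of its trajectories in the order of their labels. The trace determines the
\emph{local times}, that is, the numbers of visits to the sites. These in turn
determine the unvisited set. For the window $B(r)\cap\Z^2_n$, let
\[
\TV^{\rm tr}_n(r)\ \ge\ \TV^{\rm lt}_n(r)\ \ge\ \TV^{\rm vac}_n(r)
\]
be the total variation distances between the laws of these three objects for
$(X_0,\dots,X_t)$ under $\IP^\circ$ and for RI($\alpha$). All three are
nondecreasing in~$r$, and $r=n$ gives the whole torus. For $\beta\in[0,1]$ set
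\begin{align*}
\Delta(\beta)&=\big\|\NN(0,1)-\NN(0,1-\beta)\big\|_{\TV},\\
\Delta_c(\beta)&=\frac{\Delta(\beta)}2+\frac12
 -\frac2\pi\arctan\big((1-\beta)^{1/4}\big).
\end{align*}
Both functions increase continuously from $0$ to~$1$.

\begin{theo}\label{t_main}
Fix $\alpha>0$, and let $1\le r_n\le n$ satisfy
$\ln r_n/\ln n\to\beta\in[0,1]$.
\begin{itemize}
\item[(i)] Both $\TV^{\rm tr}_n(r_n)$ and $\TV^{\rm lt}_n(r_n)$ converge to
$\Delta(\beta)$.
\item[(ii)] We have
\[
\lim_{n\to\infty}\TV^{\rm vac}_n(r_n)=
\begin{cases}
\Delta(\beta)&\text{if }\alpha<1,\\
\Delta_c(\beta)&\text{if }\alpha=1,\\
0&\text{if }\alpha>1.
\end{cases}
\]
\item[(iii)] If $\alpha>1$, the total variation distance between the law of
the entire set $U_n$ under~$\IP^\circ$ and the law of the entire set
$\V^\alpha$ tends to~$0$.
\end{itemize}
\end{theo}

\begin{theo}\label{t_sizetorus}
Let $\alpha\in(0,1)$ and $\ln r_n/\ln n\to\beta\in(0,1)$. Under $\IP^\circ$,
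the left-hand side of~\eqref{clt}, with $U_n$ in place of $\V^\alpha$ and
$r=r_n$, converges in law to $\NN(0,1-\beta)$.
\end{theo}

\begin{rem}
\begin{enumerate}
\item The two traces can be coupled to coincide in $B(r_n)$ with probability
tending to~$1$ if and only if $r_n=n^{o(1)}$. For $\alpha\le1$ the same is true
of the two unvisited sets. Bounded $r_n$ gives~\eqref{CPVthm}, which is not
used in our proof.
\item The number $\Delta(\beta)$ is the distance between Brownian motion and
the Brownian bridge of length~$1$, both observed on $[0,\beta]$. The number
$\Delta_c(\beta)$ is the distance between their negative parts. For example,
$\Delta(1/2)\approx0.166$ and $\Delta_c(1/2)\approx0.138$.
\item We keep $\alpha$ fixed, and we do not obtain rates of convergence.
\end{enumerate}
\end{rem}

The three cases in~(ii) can be understood as follows. Put $L=\ln n$ and let $W$
be the Brownian motion mentioned in the introduction. Given the excursion
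counts, the expected number of vacant sites at distance about $n^s$ from the
origin is roughly
\[
\exp\big(2(1-\alpha)sL-2\sqrt{\alpha L}\,W(s)\big).
\]
For $\alpha<1$ this is large, and we can read $W(s)$ from it. For $\alpha>1$ it
is negligible. For $\alpha=1$ it is large exactly when $W(s)<0$.

\section{Some auxiliary facts and estimates}\label{s_aux}

Throughout, $n$ is large and
\[
L=\ln n,\quad J=\lfloor L^{9/10}\rfloor,\quad \ell=L/J,\quad
\eps=e^{-\ell/2},\quad d=2\ell/\pi.
\]
Thus $\ell\sim L^{1/10}$, and $\eps$ is smaller than any negative power of~$L$.
Errors of size $L^Ce^{-\ell}$ will be written $O(\eps)$. For
$k\le k_*:=J-2$ we work with
\[
\rho_k=e^{k\ell},\qquad a_k=\tfrac2\pi\ln\rho_k+\gamma'=kd+\gamma',\qquad
m_k=\pi\alpha\,\frac{a_ka_{k+1}}d,
\]
using the first two notations also for $k=k_*+1$. Put $K_k=B(\rho_k)$. The
constants $c,C$ may depend on fixed parameters such as $\alpha$ and~$\beta$.
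``With high probability'' means with probability tending to~$1$.

\subsection{Excursions and their cores}

A \emph{level} is a pair $(y,k)$ with $2\le k\le k_*$ such that either $y=0$ or
$B(y,\rho_{k+1})\subset K_{k_*}\setminus\{0\}$. Fix a level and write
$K=B(y,\rho_k)$ and $D=B(y,\rho_{k+1})$. An \emph{excursion} of a path is a
piece between two successive visits to~$\partial D$ that meets~$K$. Its
\emph{core} is the part between its first and last visits to~$K$.

We apply these notions to~$X$, and to the ordered list of trajectories of
RI($\alpha$) that meet $B(n)$, each followed from its entrance to~$B(n)$. Let
$N(y,k)$ be the number of excursions. Erase all of each excursion except its
two endpoints, forgetting its duration as well. The $\sigma$-field generated by
what remains is denoted by $\OO(y,k)$.

For $y=0$ we speak of level~$k$ and write $N_k$ and $\OO_k$. Let $\II_k$ be
generated by the ordered list of cores of level~$k$. Then
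$\OO_{k+1}\subset\OO_k$, and $N_j$ is $\OO_k$-measurable for $j\ge k$. The
counts $N_j$ with $j\le k$ are $\II_k$-measurable, and so is the trace in $K_k$
when the paths start outside~$D$.

Start $S$ from $\hm_K$ and stop it on~$\partial D$. Let $\mu$ be the law of
this path up to its last visit to~$K$, and let $\nu$ be $\mu$ conditioned on
not visiting~$0$. For $y=0$ we write $\mu_k,\nu_k$; for $y\ne0$ we have
$\nu=\mu$. Let $g_D$ be the Green function of $S$ killed on~$\partial D$.
Optional stopping for $a(S-x)$ gives
\begin{equation}\label{green}
g_D(z,x)=a_{k+1}-a(z-x)+O(\eps),\qquad
\sum_z\hm_K(z)g_D(z,x)=d+O(\eps)
\end{equation}
for $z,x\in K$. Dividing the second relation by $g_D(x,x)$, we get
\begin{equation}\label{hitpoint}
\frac1k\Big(1-\frac Ck\Big)\le\mu[x\text{ is visited}]\le\frac1k,
\qquad x\in K.
\end{equation}

\begin{lem}\label{l_dec}
Given $\OO(y,k)$, the cores are independent. Each has law $(1+O(\eps))\mu$ in
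the case of the unconditioned walk~$X$, and $(1+O(\eps))\nu$ in the case of
RI($\alpha$). The error is a uniform bound on the ratio of probabilities.
\end{lem}

\begin{proof}
For $z\in\partial D$ and $x\in K$, put
$H(z,x)=P_z[S_{\tau(K\cup\partial D)}=x]$. We first show that
\begin{equation}\label{factor}
H(z,x)=(1+O(\eps))\hm_K(x)\sum_{x'\in K}H(z,x').
\end{equation}
By \cite[Proposition~6.6.1]{LL} (see also the proof of
\cite[Lemma~3.2]{CPV}), we have
$P_v[S_{\tau(K)}=x]=\hm_K(x)(1+O(Le^{-\ell}))$ for $v$ on $\partial D$ or on
$\partial B(y,\rho_{k+1}/2)$. Take $v$ on the latter circle and subtract the
paths that reach $\partial D$ before~$K$. This gives
\[
P_v[S_{\tau(K\cup\partial D)}=x]
=\hm_K(x)\big(P_v[\tau(K)<\tau(\partial D)]+O(Le^{-\ell})\big).
\]
The probability on the right is at least $c/\ell$. Every path from $z$ to~$K$
crosses that circle, so~\eqref{factor} follows.

Apply the strong Markov property at the successive visits to~$\partial D$.
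Given $\OO(y,k)$, the excursions are independent. An excursion with endpoints
$z,z'$ takes each admissible value with probability proportional to
$4^{-\text{length}}$. For $\s$ only paths avoiding~$0$ are admissible, and the
extra factor $a(z')/a(z)$ cancels. By reversibility, a core $\omega$ from $x$
to $x'$ therefore has weight $H(z,x)4^{-|\omega|}H(z',x')$. On the other hand,
$\mu(\omega)=\hm_K(x)4^{-|\omega|}\sum_{z''}H(z'',x')$. By~\eqref{factor}, both
expressions are proportional to $\hm_K(x)4^{-|\omega|}\hm_K(x')$ up to factors
$1+O(\eps)$.
\end{proof}

In particular, on $\{N(y,k)\le L^4\}$ the cores of RI($\alpha$) can be coupled
with i.i.d.\ samples of~$\nu$, with error $O(L^4\eps)$.

\begin{lem}\label{l_count}
Let $2\le k<k'\le k_*$, and put
\[
p=\frac{a_{k'}^{-1}-a_{k'+1}^{-1}}{a_k^{-1}-a_{k'+1}^{-1}},\qquad
q=\frac{a_{k}^{-1}-a_{k+1}^{-1}}{a_k^{-1}-a_{k'+1}^{-1}},\qquad
\text{so that}\quad\frac pq=\frac{m_k}{m_{k'}}.
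\]
Under $\nu_{k'}$, the number of excursions of level~$k$ is within total
variation distance $O(\eps)$ of a variable~$Y$ with
$\IP[Y\ge j]=p(1-q)^{j-1}$, $j\ge1$.
\end{lem}

\begin{proof}
On each of $\partial K_{k'}$ and $\partial K_{k'+1}$, the function $a$ is
constant up to $O(\eps)$. Hence $\nu_{k'}$ agrees, up to a factor $1+O(\eps)$,
with the law of the core of~$\s$ started from $\hm_{K_{k'}}$ and stopped on
$\partial K_{k'+1}$. By optional stopping for $1/a(\s)$, this walk reaches
$K_k$ with probability $p+O(L^C/\rho_k)$. From any site of $\partial K_{k+1}$
it returns to $K_k$ before being stopped with probability
$1-q+O(L^C/\rho_k)$. Since $q\ge c/J$, the errors add up to $O(\eps)$.
\end{proof}

\subsection{Random walk on the torus}

In this subsection $K=K_{k_*}$ and $D=K_{k_*+1}=B(ne^{-\ell})$, and excursions
are of level~$k_*$. A fixed time horizon makes the excursions dependent, so we
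modify it slightly. Let $t^*\ge t$ be the first time by which $X$ has made $t$
steps that do not belong to excursions. Let $M$ be the number of excursions
before~$t^*$, and note that $M$ is $\OO_{k_*}$-measurable. Put
\[
\A=\{T(0)>t\},\qquad \A^*=\{X_0\notin D,\ T(0)>t^*\}\subset\A,
\]
and let $\IP^*$ be the law of $(X_0,\dots,X_{t^*})$ given~$\A^*$. Under
$\IP^*$, the symbols $N_k,\OO_k,\II_k$ refer to this stopped path.

\begin{prop}\label{p_torus}
\begin{itemize}
\item[(i)] Under $\IP^*$, Lemma~\ref{l_dec} holds at every level $(0,k)$, with
the law~$\nu_k$.
\item[(ii)] With high $\IP^*$-probability, $N_{k_*}=m_{k_*}+O(L\ell)$.
\item[(iii)] $\IP[\A]\ge n^{-2\alpha+o(1)}$.
\item[(iv)] The laws of the trace in $K$ under $\IP^*$ and under $\IP^\circ$
(up to time $t$) are at total variation distance $o(1)$.
\end{itemize}
\end{prop}

\begin{proof}
The number of excursions of level~$k$ before $t^*$ is determined by the
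$\sigma$-field $\OO_k$ of the unstopped walk. The event $\A^*$ says that
$X_0\notin D$ and that each of these excursions avoids~$0$. So (i) follows from
Lemma~\ref{l_dec}.

Put $\theta=n^2e^{-\ell}$. The transition probabilities of $X$ at time $j\ge1$
are at most $C(j^{-1}+n^{-2})$. So, from any starting point, the expected time
spent in $D$ up to time $2t$ is at most $CL^2|D|\le CL^2e^{-\ell}\theta$. By
Markov's inequality and the strong Markov property, this time exceeds~$\theta$
with probability at most $C\exp(-ce^\ell/L^2)$. Therefore
\begin{equation}\label{clock}
\IP[t^*>t+\theta]\le e^{-L^3}.
\end{equation}

Let $\mathfrak T_j$ be the time of the $j$th return to $K$ via~$\partial D$.
Lemma~3.2 of~\cite{DPRZ}, applied to radii $ne^{-2\ell}$ and $ne^{-\ell}$,
states that
\[
\IP\big[|\mathfrak T_j-jn^2d|\ge\delta jn^2d\big]\le2e^{-c\delta^2j}
\qquad\text{for }\eps\le\delta\le\delta_0,
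\]
where $c,\delta_0>0$ are constants. (That paper uses external boundaries. This
is immaterial: the counts are monotone in the annulus, and changing the radii
by~$2$ changes $d$ by $O(e^{2\ell}/n)$.) Put $m=t/(n^2d)$, so that
$m\sim2\alpha L^2/\ell$ and $m=m_{k_*}+O(L)$. Together with~\eqref{clock} we
obtain, for a small $c_1>0$,
\begin{equation}\label{conc}
\IP[|M-m|\ge x]\le Ce^{-cx^2/m}\qquad\text{for }L\le x\le c_1m.
\end{equation}

Let $p_0=\mu_{k_*}[0\text{ is visited}]\sim1/J$. By Lemma~\ref{l_dec},
\[
\IP[\A^*\mid\OO_{k_*}]=(1+o(1))(1-p_0)^M\1{X_0\notin D}
\qquad\text{on }\{M\le L^4\}.
\]
Since $L^2/m\to\infty$, \eqref{conc} gives
$\IP[\A^*]\ge\frac12(1-p_0)^{m+L}=n^{-2\alpha+o(1)}$, which proves~(iii). It
also follows that
\[
\IP\big[|M-m|>2L\ell\bigm|\A^*\big]
\le C\sum_{L\ell\le x\le c_1m}\exp\Big(-c\frac{x^2\ell}{L^2}
+C\frac{x\ell}{L}\Big)+n^Ce^{-cm}\longrightarrow0.
\]
This proves~(ii).

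For (iv), put $u(j)=\IP[T(0)>j]$. Let $j\ge n^2$, and let $E$ depend only on the
walk from time~$j$ on. The transition probabilities at time $n^2$ are at most
$Cn^{-2}$, so the Markov property at time $j-n^2$ gives
\begin{equation}\label{mix}
\IP[T(0)>j,\ E]\le Cu(j-n^2)\IP[E].
\end{equation}
The stationary walk visits $0$ during a given time interval of length $2n^2$
with probability $O(1/L)$. Indeed, in twice that time it makes $O(1)$ visits on
average, whereas a walk started at~$0$ makes at least $cL$ on average within
time $2n^2$. Thus $u(j)-u(j+n^2)\le Cu(j-n^2)/L$ for $j\ge n^2$, and
$u(2n^2)\ge1/2$. By induction, $u(j+n^2)\ge u(j)/2$ for all $j\ge0$.

Let $E$ be the event that $X$ visits $D$ during $[t,t+\theta]$. On $E$, either
$\|X_t\|\le ne^{-\ell/4}$, or the walk moves a distance $\frac12ne^{-\ell/4}$ in
time~$\theta$. Hence $\IP[E]=O(\eps)$, and~\eqref{mix} yields
$\IP^\circ[E]=O(\eps)$. By time reversal,
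$\IP^\circ[X_0\in D]=\IP^\circ[X_t\in D]=O(\eps)$. Finally,
$\IP^\circ[t^*>t+\theta]\to0$ by~\eqref{clock} and~(iii). If $\A$ occurs and
none of these three events does, then $\A^*$ occurs and the traces in $K$ up to
times $t$ and~$t^*$ coincide.
\end{proof}

\subsection{Limit theorems for the excursion counts}

For $s\in(0,1]$ put $k(s)=\min(\lfloor sJ\rfloor,k_*)$, and define
\[
W_{n,k}=\frac kJ\sqrt{\alpha L}\Big(\frac{N_k}{m_k}-1\Big),\qquad
W_n(s)=W_{n,k(s)}.
\]
Proposition~\ref{p_torus}~(ii) implies that $W_n(1)=O(\ell^2/\sqrt L)=o(1)$
with high $\IP^*$-probability. Let $W$ be a standard Brownian motion.

\begin{lem}\label{l_fclt}
For RI($\alpha$) and each $\delta>0$, the process $W_n$ converges in law to~$W$
in the uniform topology on $[\delta,1]$.
\end{lem}

\begin{proof}
The number of trajectories that meet $K_{k_*}$ is Poisson with mean
$\pi\alpha a_{k_*}+O(\eps)\sim2\alpha L$. As in Lemma~\ref{l_count}, each makes
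a number of excursions which is, up to an error $O(\eps)$, geometric on
$\{1,2,\dots\}$ with mean $a_{k_*+1}/d$. So $N_{k_*}$ is close in total
variation to a compound Poisson variable with mean $m_{k_*}$ and variance
$(1+o(1))m_{k_*}^2/(\alpha L)$. By Lyapunov's condition,
$W_n(1)\Rightarrow\NN(0,1)$.

For $k'=k+1$ we have $1-q=p$ in Lemma~\ref{l_count}. Then $Y$ is geometric on
$\{0,1,\dots\}$ with mean $m_k/m_{k+1}$, and its variance is $2+o(1)$ uniformly
in $k\ge k(\delta)$. Consider the branching process $(\widetilde N_k)$ with
these offspring laws, started from $N_{k_*}$ and run as $k$ decreases to
$k(\delta)$. The process $\widetilde N_k/m_k$ is a martingale, and Doob's
inequality shows that it tends to~$1$ uniformly in probability. In particular
$\widetilde N_k\le L^4$ throughout, with high probability. By
Lemmas~\ref{l_dec} and~\ref{l_count}, we can thus couple $(N_k)$ and
$(\widetilde N_k)$ to coincide with high probability.

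Condition on $N_{k_*}$, with $W_n(1)$ bounded. The increments of the martingale
$\sqrt{\alpha L}(\widetilde N_k/m_k-1)$ have conditional variances
\[
(2+o(1))\frac{\alpha L}{m_k}=(1+o(1))\frac J{k^2},
\]
and fourth moments $O(J^{-2})$. The variances between $k_*$ and $k(s)$ add up
to $s^{-1}-1+o(1)$. By the martingale functional central limit theorem
\cite[Theorem~7.1.4]{EK}, $W_n(s)/s$ converges as a process to
$\widetilde W(1/s)$, where $\widetilde W$ is a standard Brownian motion. Time
inversion completes the proof.
\end{proof}

Total variation requires a local form of this convergence. Let $\varphi_v$ be
the density of $\NN(0,v)$. Fix $s\in(0,1)$, put $k=k(s)$, and let $f_n$ be a
function of the list of cores of level~$k$ with $|f_n|\le1$. Let $w_j$ be the
value of $W_{n,k}$ when $N_k=j$. Define
\[
\bar f_n(x)=\nu_k^{\otimes j}(f_n)\quad\text{for }x\in[w_j,w_{j+1}),\ j\ge0,
\]
and $\bar f_n(x)=0$ for $x<w_0$. This function does not depend on the model.

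\begin{lem}\label{l_llt}
Let $0<s<s'\le1$ and $v=s(s'-s)/s'$. Put
\[
\Psi_n(x')=\int\bar f_n(x)\,\varphi_v\Big(x-\frac s{s'}x'\Big)dx.
\]
Then $\IE[f_n\mid\OO_{k(s')}]-\Psi_n(W_n(s'))\to0$ in $L^1$ for RI($\alpha$).
The same holds under $\IP^*$ when $s'=1$.
\end{lem}

\begin{proof}
Write $k'=k(s')$ and condition on $\OO_{k'}$. Since $W_n(s')$ is tight, we may
assume that it converges to some $x'\in\R$. By Lemmas~\ref{l_dec}
and~\ref{l_count}, up to an error $o(1)$ in total variation, $N_k$ is a sum of
$Z$ independent geometric variables on $\{1,2,\dots\}$ with parameter~$q$,
where $Z$ is Binomial$(N_{k'},p)$. Here $p,q\to0$, and
\[
\kappa:=N_{k'}p\sim2\alpha L\frac{ss'}{s'-s},\qquad
\frac{Z-\kappa}{\sqrt\kappa}\Longrightarrow\NN(0,1).
\]
Given $Z=j$, the sum equals $i$ with probability
$q\,\IP[\mathrm{Binomial}(i-1,q)=j-1]$. Let $\upsilon$ be an independent uniform
variable on $[0,1]$. By the de Moivre--Laplace local theorem and Scheff\'e's
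lemma, the conditional law of $(q(N_k+\upsilon)-j)/\sqrt j$ tends to $\NN(0,1)$
in total variation as $j\to\infty$ and $q\to0$. Averaging over~$Z$, we find that
$(q(N_k+\upsilon)-\kappa)/\sqrt\kappa$ tends to $\NN(0,2)$ in total variation.

Now $\kappa/q=m_kN_{k'}/m_{k'}$ and $2s^2\alpha L/\kappa\to v$. Hence
$W_{n,k}$, computed with $N_k+\upsilon$ in place of~$N_k$, tends to
$\NN(sx'/s',v)$ in total variation. In particular $N_k\le L^4$ with high
probability, and on that event Lemma~\ref{l_dec} gives
$\IE[f_n\mid\OO_k]=\nu_k^{\otimes N_k}(f_n)+o(1)$. As $\OO_{k'}\subset\OO_k$,
the claim follows.
\end{proof}

For $\beta\in(0,1)$ let
\[
\Lambda(x)=\Lambda_\beta(x)=\frac{\varphi_{\beta(1-\beta)}(x)}{\varphi_\beta(x)}
=\frac1{\sqrt{1-\beta}}\exp\Big(-\frac{x^2}{2(1-\beta)}\Big).
\]
Thus $\Lambda(W(\beta))$ is the density of the Brownian bridge with respect to
Brownian motion on $[0,\beta]$, and
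$\IE(\Lambda(W(\beta))-1)_+=\Delta(\beta)$.

\begin{prop}\label{p_density}
Let $\beta\in(0,1)$. Uniformly over functions $f$ of the trace in
$K_{k(\beta)}$ with $|f|\le1$,
\[
\IE^\circ[f]=\IE\big[\Lambda(W_n(\beta))f\big]+o(1),
\]
where the expectation on the right refers to RI($\alpha$).
\end{prop}

\begin{proof}
Take any sequence $f_n$ of such functions, and use Lemma~\ref{l_llt} with
$s=\beta$ and $s'=1$. Under $\IP^*$ we have $W_n(1)\to0$. Together with
Proposition~\ref{p_torus}~(iv), this gives
$\IE^\circ[f_n]=\int\bar f_n\varphi_{\beta(1-\beta)}+o(1)$. For RI($\alpha$) we
have $W_n(1)\Rightarrow\NN(0,1)$, and $\beta^2+\beta(1-\beta)=\beta$. Apply the
lemma to the bounded function $\Lambda(W_n(\beta))f_n$. Since $\Lambda$ is
uniformly continuous and $w_{j+1}-w_j\to0$, its expectation is
$\int\bar f_n\Lambda\varphi_\beta+o(1)$. The two integrals are equal.
\end{proof}

\subsection{Vacant sites given the excursion counts}

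This subsection concerns RI($\alpha$). Put $R_k=K_k\setminus K_{k-1}$ and
$F_k=\sqrt{N_k\ell/2}$. If $k/J$ is bounded away from zero and $W_{n,k}$ is
bounded, then
\begin{align}
F_k&=\sqrt\alpha\,k\ell+\tfrac12\sqrt L\,W_{n,k}+O(\ell),\label{F}\\
2k\ell-N_k/k&=2(1-\alpha)k\ell-2\sqrt{\alpha L}\,W_{n,k}+O(\ell).\label{expo}
\end{align}

\begin{lem}\label{l_upper}
Let $(y,k)$ be a level and let $x\in B(y,\rho_k)$. If $y=0$, assume that
$x\in R_k$. On $\{N(y,k)\le L^4\}$,
\[
\IP[x\in\V^\alpha\mid\OO(y,k)]
\le2\exp\Big(-\Big(1-\frac Ck\Big)\frac{N(y,k)}k\Big).
\]
\end{lem}

\begin{proof}
For $y\ne0$, combine Lemma~\ref{l_dec} with~\eqref{hitpoint}. Let $y=0$.
By~\eqref{green}, the walk from $x$ hits $0$ before $\partial D$ with
probability at most $3/k$, and the same is true with $x$ and $0$ exchanged. So
the $\mu_k$-probability of visiting both sites is at most $6/k^2$. Hence the
lower bound in~\eqref{hitpoint} holds for~$\nu_k$ too, and we conclude as
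before.
\end{proof}

Fix $\delta,C_0>0$. For $k\ge k(\delta)$ and $|W_{n,k}|\le C_0$ we have
$N_k/k^2=O(\ell)$, so Lemma~\ref{l_upper} bounds the conditional mean of
$|\V^\alpha\cap R_k|$ by $\exp(2k\ell-N_k/k+O(\ell))$. We apply Markov's
inequality and a union bound, noting that $Je^{-\ell}\to0$, and then let
$C_0\to\infty$ using Lemma~\ref{l_fclt}. With high probability, simultaneously
for all $k(\delta)\le k\le k_*$,
\begin{equation}\label{upper}
|\V^\alpha\cap R_k|\le
\exp\big(2(1-\alpha)k\ell-2\sqrt{\alpha L}\,W_{n,k}+\ell^2\big).
\end{equation}

For lower bounds we need three known facts about the discrete Gaussian free
field. Let $Q$ be a lattice square of side~$b$, and $Q'$ the concentric square
of side~$b/2$. Let $\eta^Q$ be the centred Gaussian field whose covariance is
the Green function of $S$ killed on leaving~$Q$. With high probability as
$b\to\infty$,
\begin{equation}\label{gffmin}
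\min_{Q'}\eta^Q\le-\sqrt{8/\pi}\,\ln b+(\ln\ln b)^2.
\end{equation}
If $v=v_b$ satisfies $v/\ln b\to\lambda\sqrt{8/\pi}$ with $\lambda\in(0,1)$,
then with high probability
\begin{equation}\label{gfflevel}
\big|\{x\in Q':\eta^Q_x\le-v\}\big|\ge
\frac{b^2}{\ln b}\exp\Big(-\frac{\pi v^2}{4\ln b}\Big).
\end{equation}
These are consequences of \cite[Theorem~1.1]{BL16} and
\cite[Theorem~2.1]{BL19} respectively, whose limiting random measures a.s.\
charge every nonempty open subset of the unit square.

The third fact is \cite[Theorem~3.1]{Zhai}. Merge $\partial D$ into a single
vertex, give each edge of $D$ conductance $1/4$, and run the continuous-time
walk from that vertex until its local time there equals~$u$. Let $\eta$ be the
centred Gaussian field with covariance~$g_D$. Then the square root of the local
time field is stochastically dominated by $(\eta+\sqrt{2u})_+/\sqrt2$. In
particular, there is a coupling in which every site $x$ with
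$\eta_x\le-\sqrt{2u}$ is unvisited.

\begin{lem}\label{l_lower}
Let $k/J\to s\in(0,1)$, and let $Q\subset K_k$ be a square of side~$b$.
\begin{itemize}
\item[(i)] If $\ln(\rho_k/b)=O(\sqrt L)$, then for each $\delta>0$,
\[
\IP\big[F_k\le\ln b-\delta\sqrt L,\ \V^\alpha\cap Q=\emptyset\big]\to0.
\]
\item[(ii)] If $\alpha<1$ and $b\ge c\rho_k$, then with high probability
\[
|\V^\alpha\cap Q|\ge\exp\big(2k\ell-N_k/k-\ell^2\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
Condition on $\OO_k$. By tightness we may assume that $W_{n,k}$ stays bounded.
Run the walk just described in $D=K_{k+1}$ with $u=dN_k(1+3/k)$. Then
$\sqrt{2u}=\sqrt{8/\pi}\,F_k+O(\ell)$.

The excursions of this walk from the merged vertex form a Poisson process. By
reversibility, those that first enter $K_k$ at~$x$ have intensity $u\,e(x)$,
where $e(x)=P_x[\tau(\partial D)<\tau(K_k)]$. By~\eqref{factor}, $e$ is
proportional to $\hm_{K_k}$ up to factors $1+O(\eps)$. The last-exit identity
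$\sum_xg_D(0,x)e(x)=1$ and~\eqref{green} give $\sum_xe(x)=1/(d+O(\eps))$.
Using~\eqref{hitpoint}, we see that the number of cores avoiding~$0$ is Poisson
with mean between $N_k(1+1/k)$ and $2N_k$. Since $N_k/k^2\to\infty$, this number
exceeds $N_k$ with high probability. These cores are i.i.d.\ with law
$(1+O(\eps))\nu_k$, so the first $N_k$ of them can be coupled with the cores of
RI($\alpha$). We obtain a coupling in which, with high probability,
\begin{equation}\label{zhai}
\{x\in K_k:\eta_x\le-\sqrt{2u}\}\subset\V^\alpha.
\end{equation}

By the Markov property of the free field, $\eta=\eta^Q+\chi$ on~$Q$, where
$\chi$ is centred Gaussian and independent of~$\eta^Q$. For $x\in Q'$, the
variance of $\chi_x$ is the difference of the two Green functions at $(x,x)$,
and is at most $C\ln(\rho_{k+1}/b)$.

In case~(i) this variance is $O(\sqrt L)$. So $\chi\le L^{1/3}$ with high
probability at the point where $\eta^Q$ attains its minimum over~$Q'$. If
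$F_k\le\ln b-\delta\sqrt L$, this point is vacant with high probability, by
\eqref{gffmin} and~\eqref{zhai}.

In case~(ii) the variance is $O(\ell)$. Apply~\eqref{gfflevel} with
$v=\sqrt{2u}+\ell$; by~\eqref{F}, $\lambda=\sqrt\alpha$. Given $\eta^Q$, each
site counted there satisfies $\chi_x\le\ell$ with probability $1-O(1/\ell)$. By
Markov's inequality, at least half of them do so with high probability, and
these sites are vacant by~\eqref{zhai}. It remains to note that
$\pi v^2/(4\ln b)=N_k/k+O(\ell)$ and $\ln b=k\ell+O(1)$.
\end{proof}

\section{Proofs of the main results}\label{s_proofs}

We first determine what the vacant set of RI($\alpha$) reveals about~$W_n$.
Proposition~\ref{p_density} then carries this over to the torus.

\subsection{Proofs for random interlacements}

\begin{proof}[Proof of Theorem~\ref{t_size}]
We show that, if $\ln r/L\to\beta\in(0,1)$, then
\begin{equation}\label{sizeW}
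\frac{\ln|\V^\alpha\cap B(r)|-2(1-\alpha)\ln r}{2\sqrt{\alpha L}}+W_n(\beta)
\longrightarrow0\quad\text{in probability.}
\end{equation}
The theorem follows from Lemma~\ref{l_fclt} on taking $n=\lceil r^2\rceil$.

Let $\rho_k\le r<\rho_{k+1}$. Then $k/J\to\beta$, so $W_{n,k}-W_n(\beta)\to0$ in
probability. The lower bound on the number of vacant sites follows from
Lemma~\ref{l_lower}~(ii) and~\eqref{expo}.

For the upper bound take $\delta=\beta(1-\alpha)/2$. The disk $K_{k(\delta)}$
has $O(n^{\beta(1-\alpha)})$ sites, which is negligible. Sum~\eqref{upper} over
the rings $R_i$ with $k(\delta)<i\le k+1$. Fix a small $\delta'>0$. For
$i<k-\delta'J$, the exponent in~\eqref{upper} is, with high probability, smaller
than the one for $i=k$, since the linear term loses an amount of order~$L$. For
the remaining $i$, it exceeds the one for $i=k$ by at most
$2\sqrt{\alpha L}\max_i|W_{n,i}-W_{n,k}|+O(\ell)$. By Lemma~\ref{l_fclt}, this
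maximum tends to $0$ in probability as $n\to\infty$ and then $\delta'\to0$.
\end{proof}

At the critical level the corresponding statement is the following. We write
$E_n\simeq E'_n$ when the symmetric difference of the two events has
probability~$o(1)$.

\begin{prop}\label{p_crit}
Let $\alpha=1$.
\begin{itemize}
\item[(i)] For $0<s<s'<1$,
\[
\big\{\V^1\cap(K_{k(s')}\setminus K_{k(s)})\ne\emptyset\big\}\simeq
\Big\{\min_{[s,s']}W_n<0\Big\}.
\]
\item[(ii)] For $\beta\in(0,1)$ and $z>0$ there are deterministic disks
$B_n\subset K_{k(\beta)}$ such that
$\{\V^1\cap B_n\ne\emptyset\}\simeq\{W_n(\beta)<-z\}$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Fix $\delta>0$. On $\{\min_{[s,s']}W_n>\delta\}$, the annulus has no vacant
site, up to probability $o(1)$, by~\eqref{upper}. Next fix $s''\in(s,s']$, and
take a square in $R_{k(s'')}$ of side comparable to $\rho_{k(s'')}$. On
$\{W_n(s'')<-\delta\}$ this square contains a vacant site, up to probability
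$o(1)$, by~\eqref{F} and Lemma~\ref{l_lower}~(i). Use this for all $s''$ in a
finite grid. By Lemma~\ref{l_fclt}, the limiting probability that neither case
applies tends to zero as $\delta$ and the mesh of the grid tend to zero.

(ii) Put $k=k(\beta)$, $j=k-\lceil z\sqrt L/(2\ell)\rceil$,
$y=(\lceil\rho_{k-1}\rceil,0)$ and $B_n=B(y,\rho_j)$. By~\eqref{F},
\begin{equation}\label{gap}
F_k-j\ell=\tfrac12\sqrt L\,(W_n(\beta)+z)+O(\ell)
\end{equation}
when $W_n(\beta)$ is bounded. Fix $\delta>0$. On $\{W_n(\beta)<-z-\delta\}$,
Lemma~\ref{l_lower}~(i), applied to a square inscribed in~$B_n$, gives a vacant
site in $B_n$ up to probability~$o(1)$.

For the converse we estimate $N(y,j)$. Let $Y$ be the number of excursions of
level $(y,j)$ in one core of level~$k$, and put $h=k+1-j$. Use optional stopping
for $a(S-y)$, with $S$ stopped on $\partial K_{k+1}$. Up to errors
$O(e^{-\ell})$, the probability of reaching $B_n$ is $1/h$ from $\partial K_k$,
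is $2/h$ from~$0$, and is $1-1/h$ from $\partial B(y,\rho_{j+1})$. Hence
\[
\mu_k(Y)=1+O(\eps),\qquad\mu_k(Y^2)\le Ch,
\]
and the walk started at $0$ makes at most $3$ such excursions on average. From
$\partial B(y,\rho_{j+1})$, the walk hits~$0$ before being stopped with
probability at most $3/k$. Counting separately the excursions before and after
the first visit to~$0$, and using~\eqref{hitpoint}, we get
$\mu_k(Y;\ 0\text{ is visited})\le C/k$. Consequently
\[
1-C/k\le\nu_k(Y)\le2,\qquad\nu_k(Y^2)\le Ch.
\]
Now $N_k$ is of order $L^2/\ell$ and $h=O(\sqrt L/\ell)$. Lemma~\ref{l_dec} and
Chebyshev's inequality show that, with high probability,
$N_k-L^{4/3}/\ell\le N(y,j)\le L^4$. In that case
\[
\sqrt{N(y,j)\ell/2}\ge F_k-O(L^{1/3}).
\]

By~\eqref{gap}, on $\{W_n(\beta)>-z+\delta\}$ the event
\[
\big\{2(j\ell+\delta\sqrt L/3)^2/\ell\le N(y,j)\le L^4\big\}
\]
therefore occurs up to probability $o(1)$. This event is $\OO(y,j)$-measurable.
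On it, Lemma~\ref{l_upper} bounds the conditional mean of $|\V^1\cap B_n|$ by
$\exp(-\frac43\delta\sqrt L+O(\ell))=o(1)$. Since $W(\beta)$ has no atom
at~$-z$, we finish by letting $\delta\to0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t_main} and~\ref{t_sizetorus}}

\begin{proof}[Proof of Theorem~\ref{t_sizetorus}]
Apply Proposition~\ref{p_density} with some $\beta'\in(\beta,1)$.
By~\eqref{sizeW} and Lemma~\ref{l_fclt}, the limit law is that of
$-W(\beta)/\sqrt\beta$ under the Wiener measure weighted by
$\Lambda_{\beta'}(W(\beta'))$. Under this measure $W$ is a Brownian bridge on
$[0,\beta']$, so the limit is $\NN(0,1-\beta)$.
\end{proof}

We turn to Theorem~\ref{t_main}. The distances are monotone in~$r$, and the
claimed limits are continuous in~$\beta$, equal to $0$ at $\beta=0$. Except for
the case covered by~(iii), they equal $1$ at $\beta=1$. So it is enough to prove
(iii), and to prove the other claims for $r_n=\rho_k$, where $k=k(\beta)$ and
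$\beta\in(0,1)$ is fixed.

Put $\xi_n=\Lambda(W_n(\beta))-1$ and $\xi=\Lambda(W(\beta))-1$. Let $z>0$ solve
$\Lambda(z)=1$. By Proposition~\ref{p_density}, each of the three distances
equals
\begin{equation}\label{sup}
\sup_E\IE[\xi_n;E]+o(1),
\end{equation}
where $E$ ranges over the events determined by the corresponding observation of
RI($\alpha$) in~$K_k$. In particular all three are at most
\begin{equation}\label{generalupper}
\IE[(\xi_n)_+]+o(1)=\Delta(\beta)+o(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t_main} (i), and of (ii) for $\alpha<1$]
Let $\Sigma$ be the number of visits of a core of level $k$ to~$K_k$.
By~\eqref{green}, $\mu_k(\Sigma)\sim d|K_k|$, and the mean number of visits from
any starting point in $K_k$ is at most $Cd|K_k|$. By the Markov property,
$\mu_k(\Sigma^2)\le C(d|K_k|)^2$. Since $\nu_k$ is $\mu_k$ conditioned on an
event of probability $1-o(1)$, the same two estimates hold for~$\nu_k$.

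By Lemma~\ref{l_dec} and Chebyshev's inequality, the total local time of
RI($\alpha$) in $K_k$ is, with high probability,
$N_k\nu_k(\Sigma)(1+O(\ell/L))$. As $\ell/L=o(L^{-1/2})$, the local times
determine $W_n(\beta)$ up to an error that vanishes in probability. So
in~\eqref{sup} we can take $E\simeq\{|W_n(\beta)|<z\}$, and this
attains~\eqref{generalupper}. Part~(i) follows.

For $\alpha<1$, \eqref{sizeW} shows that such an event $E$ can be defined in
terms of $|\V^\alpha\cap K_k|$. This proves (ii) in that case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main} (ii) for $\alpha=1$]
We start with a Brownian computation. For $s<\beta$ and $x>0$ let
\[
h(s,x)=\IE\Big[\Lambda(W(\beta))\Bigm|W(s)=x,\ \min_{[s,\beta]}W>0\Big].
\]
By the reflection principle, the conditional density of $W(\beta)$ is
proportional to $e^{-w^2/(2v)}\sinh(xw/v)$, $w>0$, where $v=\beta-s$. As
$x\downarrow0$ it tends to the Rayleigh density $(w/v)e^{-w^2/(2v)}$. Hence $h$
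extends continuously to $[0,\beta)\times[0,\infty)$, with
\[
h(s,0)=\frac{\sqrt{1-\beta}}{1-s}.
\]
This exceeds $1$ exactly when $s>s_0:=1-\sqrt{1-\beta}$.

Let $\sigma$ be the last zero of $W$ before time~$\beta$. Recall that
$\IP[\sigma\in ds,\,W(\beta)>0]=ds/(2\pi\sqrt{s(\beta-s)})$, and that given
$\sigma=s$ and $W(\beta)>0$ the variable $W(\beta)$ has the above Rayleigh law.
The substitution $w=\sqrt{s/(\beta-s)}$ gives
\begin{align*}
\Gamma&:=\IE\big[(h(\sigma,0)-1)_+;\,W(\beta)>0\big]
=\IE\big[\xi;\,\sigma>s_0,\,W(\beta)>0\big]\\
&\phantom{:}=\frac1\pi\int_{(1-\beta)^{-1/4}}^\infty
\Big(\frac{\sqrt{1-\beta}}{1+(1-\beta)w^2}-\frac1{1+w^2}\Big)dw
=\frac12-\frac2\pi\arctan\big((1-\beta)^{1/4}\big).
\end{align*}
By symmetry, $\IE[\xi_+;W(\beta)<0]=\Delta(\beta)/2$. We must therefore show
that~\eqref{sup} tends to $\Delta(\beta)/2+\Gamma$.

\emph{Lower bound.} By Proposition~\ref{p_crit}, there are events $E_n$
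determined by $\V^1\cap K_k$ such that
\[
E_n\simeq\Big\{\min_{[s_0,\beta]}W_n<0\Big\}\setminus\{W_n(\beta)<-z\}.
\]
For Brownian motion, the event on the right is a.s.\ the disjoint union of
$\{-z<W(\beta)<0\}$ and $\{\sigma>s_0,\,W(\beta)>0\}$. So
$\IE[\xi_n;E_n]\to\Delta(\beta)/2+\Gamma$.

\emph{Upper bound.} We need an asymptotic Markov property. For $0<s<\beta$ set
\[
\psi(s,x)=\IE\Big[\xi\,\1{\textstyle\min_{[s,\beta]}W>0}\Bigm|W(s)=x\Big],
\qquad
\zeta_s(W)=\xi\,\1{\textstyle\min_{[s,\beta]}W>0}-\psi(s,W(s)).
\]
The function $\psi$ is bounded and continuous. The functional $\zeta_s$ is
bounded, and continuous at almost every Brownian path. We claim that
\begin{equation}\label{markov}
\IE[\zeta_s(W_n);E'_n]\to0\qquad\text{for any events }E'_n\in\II_{k(s)}.
\end{equation}
Take $s'\in(s,\beta)$. Since $\zeta_{s'}(W_n)$ is $\OO_{k(s')}$-measurable,
Lemma~\ref{l_llt} applied to the indicator of $E'_n$ gives
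\[
\IE[\zeta_{s'}(W_n);E'_n]=\IE\big[\zeta_{s'}(W_n)\Psi_n(W_n(s'))\big]+o(1).
\]
The functions $\Psi_n$ are uniformly bounded and uniformly Lipschitz. Along any
subsequence on which they converge locally uniformly to some $\Psi$, the
right-hand side tends to $\IE[\zeta_{s'}(W)\Psi(W(s'))]=0$. By the
Arzel\`a--Ascoli theorem, the left-hand side tends to~$0$. Finally,
\[
\lim_{n\to\infty}\IE|\zeta_{s'}(W_n)-\zeta_s(W_n)|
=\IE|\zeta_{s'}(W)-\zeta_s(W)|,
\]
which vanishes as $s'\downarrow s$. This proves~\eqref{markov}.

Now let $E_n$ be any events determined by $\V^1\cap K_k$. The contribution of
$\{W_n(\beta)\le0\}$ to $\IE[\xi_n;E_n]$ is at most $\Delta(\beta)/2+o(1)$. For
the rest, fix an integer $I$, put $s_i=i\beta/I$, and for $2\le i\le I-1$ define
\[
H_i=\Big\{\min_{[s_{i-1},s_i]}W\le0\Big\},\qquad
G_i=H_i\cap\Big\{\min_{[s_i,\beta]}W>0\Big\}.
\]
Let $H_{n,i},G_{n,i}$ be the same events for~$W_n$. The $G_i$ are disjoint
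subsets of $\{W(\beta)>0\}$, and they cover it up to a probability $\delta_I$
that vanishes as $I\to\infty$.

By Proposition~\ref{p_crit}~(i), on $G_{n,i}$ we have
$\V^1\cap K_k=\V^1\cap K_{k(s_i)}$, up to probability~$o(1)$. Also
$H_{n,i}\in\II_{k(s_i)}$. So there are events $E'_n\subset H_{n,i}$ in
$\II_{k(s_i)}$ such that
\[
E_n\cap G_{n,i}\simeq E'_n\cap\Big\{\min_{[s_i,\beta]}W_n>0\Big\}.
\]
By~\eqref{markov},
\begin{align*}
\limsup_{n\to\infty}\IE[\xi_n;E_n\cap G_{n,i}]
&=\limsup_{n\to\infty}\IE[\psi(s_i,W_n(s_i));E'_n]\\
&\le\IE[\psi(s_i,W(s_i))_+;H_i]
=\IE\big[(h(s_i,W(s_i))-1)_+;G_i\big].
\end{align*}
Summing over $i$, we obtain
\[
\limsup_{n\to\infty}\IE[\xi_n;E_n]\le\frac{\Delta(\beta)}2+C\delta_I
+\sum_{i=2}^{I-1}\IE\big[(h(s_i,W(s_i))-1)_+;G_i\big].
\]
Let $I\to\infty$. On $\{W(\beta)>0\}$, the index $i$ for which $G_i$ occurs
satisfies $(s_i,W(s_i))\to(\sigma,0)$. By bounded convergence, the sum tends
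to~$\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main} (iii), and of (ii) for $\alpha>1$]
We first exclude uncovered sites very far from the origin. In this proof
$\IE_x$ refers to $X$ started at~$x$. Uniformly in $x\in\Z_n^2$,
\begin{equation}\label{hittime}
\IE_xT(0)=n^2(a(x)+O(1)).
\end{equation}
To see this, let $q^n_s$ and $q_s$ be the heat kernels of the rate-one walks on
$\Z^2_n$ and~$\Z^2$. Then $n^{-2}\IE_xT(0)=\int_0^\infty(q^n_s(0)-q^n_s(x))ds$,
and $a(x)$ is the same integral for~$q_s$. For $s\le n^2$ the two kernels differ
by $O(n^{-2})$. For $s\ge n^2$ the two integrands are respectively
$O(n^{-2}e^{-cs/n^2})$ and $O(ns^{-3/2})$. This gives~\eqref{hittime}.

For $x\neq0$ we have
\[
\IE_yT(\{0,x\})=\tfrac12\big(\IE_yT(0)+\IE_yT(x)-\IE_xT(0)\big).
\]
Indeed, both sides vanish at $y=0$ and $y=x$, and they solve the same Poisson
equation elsewhere. If $x\notin K_{k(\beta)}$, then~\eqref{hittime} gives
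\[
\Theta:=\max_y\IE_yT(\{0,x\})\le\frac{2-\beta+o(1)}\pi\,n^2L.
\]
The transition matrix killed on $\{0,x\}$ is symmetric and nonnegative. Its
Green matrix has row sums at most $\Theta$, so the spectral radius of the killed
transition matrix is at most $1-1/\Theta$. Hence
$\IP[T(\{0,x\})>t]\le e^{-t/\Theta}$. With Proposition~\ref{p_torus}~(iii),
\[
\IP^\circ[U_n\not\subset K_{k(\beta)}]
\le n^{2+2\alpha-\frac{4\alpha}{2-\beta}+o(1)}.
\]
Since $\alpha>1$, we can fix $\beta<1$ for which this tends to zero.

Now let $\delta\in(0,\beta)$. The set $\V^\alpha$ is a.s.\ finite
\cite[Theorem~2.5~(ii)]{CPV}, so it lies in $K_{k(\delta)}$ with high
probability. Since $\Lambda_\beta$ is bounded, Proposition~\ref{p_density} shows
that $U_n\cap K_{k(\beta)}\subset K_{k(\delta)}$ with high
$\IP^\circ$-probability. Both sets are thus contained in $K_{k(\delta)}$ with
high probability. By~\eqref{generalupper}, the distance between their laws is at
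most $\Delta(\delta)+o(1)$. Letting $\delta\to0$ proves~(iii), and (ii) for
$\alpha>1$ follows by restriction to the window.
\end{proof}

\end{document}
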